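\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{{\varepsilon}}
\def\H{{\mathcal H}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\title{Embolic volume of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embolic volume of a closed manifold is the least volume compatible with
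an injectivity radius equal to one. We prove that, in every dimension at least
three, the connected sum of $k$ copies of any closed manifold, taken with
alternating orientations, has embolic volume $O(k/(\ln k)^2)$. This is the exact
order of growth whenever the fundamental group is not a free product of copies
of $\Z$ and $\Z/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n$. If a Riemannian
metric on $M$ has injectivity radius at least $1$, its open unit balls are cells,
and one expects that a complicated topology forces a large volume. The following
invariant, due to Berger, measures this effect.

\begin{definition*}
The embolic volume of $M$ is the number
$$
\Emb(M):=\inf_g \frac{\vol(M,g)}{\inj(M,g)^n},
$$
where $g$ runs over all smooth Riemannian metrics on $M$.
\end{definition*}

Berger \cite{Ber80} proved that the round sphere minimizes this ratio among all
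closed Riemannian $n$-manifolds. The problem of estimating $\Emb(M)$ for other
manifolds is discussed in \cite[Section 11.2.3]{Ber03}, where the invariant is
proposed as a measure of topological complexity.

Connected sums are a basic test for such a measure. For surfaces the answer is
known. Since the systole is at least twice the injectivity radius, the systolic
inequality of Gromov \cite{Gro83} and the hyperbolic surfaces of Buser and Sarnak
\cite{BS94} show that the connected sum of $k$ tori has embolic volume of order
$k/(\ln k)^2$. In higher dimension the known estimates are lower bounds. Up to
dimensional constants, the embolic volume is at least $\|M\|/(\ln(2+\|M\|))^n$,
where $\|M\|$ is the simplicial volume (see \cite{Gro83,KS05}), and at least
$b/\exp(C_n\sqrt{\ln b})$ for any non-zero Betti number $b$ (see \cite{Chen19}, and
\cite{Sab07} for the systolic volume of connected sums). To our knowledge, it was
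not known whether the embolic volume of connected sums grows linearly with the
number of summands, even for three-dimensional tori.\\

Denote by
$$
M_k=M\,\#\,\overline M\,\#\,M\,\#\,\overline M\,\#\cdots
$$
the connected sum of $k$ copies of $M$ with alternating orientations. This is the
usual connected sum $\#_kM$ if $M$ is not orientable or has an orientation-reversing
diffeomorphism. Our first result, proven in sections \ref{sec:thin} and
\ref{sec:upper}, shows that the growth is never linear.

\begin{maintheorem}\label{th:upper}
Let $M$ be a closed connected manifold of dimension $n\geq3$. There exists a
positive number $C(M)$ such that, for every $k\geq1$, the manifold $M_k$ carries a
smooth Riemannian metric with sectional curvature at most $1$, injectivity radius
at least $1$ and volume at most
$$
C(M)\cdot\frac{k}{(\ln(1+k))^2}.
$$
\end{maintheorem}

No assumption is made on the fundamental group. With $M=S^2\times S^{n-2}$ and
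$n\geq4$, we see that Betti numbers are not bounded linearly by the embolic volume,
even among simply connected manifolds.

The exponent $2$ does not depend on the dimension, unlike the exponent in the
bound by the simplicial volume. It is nevertheless the right one for almost all
fundamental groups. Call a group {\it exceptional} if it is a free product,
possibly empty, of copies of $\Z$ and $\Z/2$. The following is proven in section
\ref{sec:lower}.

\begin{maintheorem}\label{th:lower}
For every $n\geq3$ there exists $c_n>0$ with the following property. If the
fundamental group of a closed connected $n$-manifold $N$ is a free product of
$k\geq1$ non-exceptional groups, then
$$
\Emb(N)\geq c_n\cdot\frac{k}{(\ln(1+k))^2}.
$$
\end{maintheorem}

Here $N$ need not be essential, so that its systolic volume may vanish. The two
theorems determine the order of growth.

\begin{corollary*}
If $n\geq3$ and $\pi_1(M)$ is not exceptional, then for every $k\geq1$
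$$
c_n\cdot\frac{k}{(\ln(1+k))^2}\leq\Emb(M_k)\leq C(M)\cdot\frac{k}{(\ln(1+k))^2}.
$$
\end{corollary*}

This applies to the connected sums $\#_kT^n$ of tori, and more generally to all
aspherical summands and to all summands with a finite fundamental group of order
at least $3$. We do not obtain the exact order for exceptional groups, nor the upper
bound for equally oriented copies of a manifold without orientation-reversing
diffeomorphism, see Remark \ref{rem:orientation} and Question \ref{q:open}.\\

The proof of Theorem \ref{th:upper} glues thin punctured copies of $M$ along a
graph. This technique is due to Babenko and Balacheff \cite{BB05,BB15}, who
bounded the systolic volume of $\#_kM$ by $C(M)\,k/\ln(1+k)$. Their metrics are
polyhedral, and the gluing creates a linear number of summands
$S^1\times S^{n-1}$. Both features are harmless for the systole, but not for the
injectivity radius. We therefore construct smooth thin metrics with an upper
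curvature bound, and we arrange that the unwanted summands are few enough to be
removed by surgery. The second logarithm comes from cusp-like shapes of the thin
pieces. The proof of Theorem \ref{th:lower} uses the random partitions of Miller,
Peng and Xu \cite{MPX13} and the width inequality of \cite{LLNR22}.

\section{Punctured manifolds of small volume}\label{sec:thin}

In this section and the next one, $M$ is fixed and $n\geq3$. The letter $C$
denotes positive constants depending only on $M$ and on choices made once and for
all, $K$ is the sectional curvature, and $\e>0$ is a small parameter. We write
$D^{n-2}$ for the Euclidean unit ball. Our aim is the following statement.

\begin{proposition}\label{prop:thin}
There exist $c\geq1$ and $r\in(0,1)$ such that, for all small $\e$, the complement
$O$ of the interiors of $c+2$ disjoint closed balls of $M$ carries a metric which
is a product near the boundary and has the following properties.
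\begin{enumerate}
\item[(a)] $-C\e^{-2}\leq K\leq C$, $\diam O\leq C$ and
$\e^2/C\leq\vol O\leq C\e^2$.
\item[(b)] No non-constant geodesic of length at most $r$ is closed, and none
leaves a boundary sphere transversally and returns to the same sphere.
\item[(c)] There are two disjoint closed balls $U_0,U_1\subset M$, each meeting
every removed ball in a half-ball, such that the hypersurfaces $O\cap\partial U_a$
have disjoint neighborhoods in $O$ isometric to
$(O\cap\partial U_a)\times[-1,1]$.
\item[(d)] Outside these neighborhoods, $O\cap U_0$ contains a Riemannian product
$\Theta\times D^{n-2}$. The surface $\Theta$ is a disk containing a tree which has
exactly one endpoint on each boundary sphere and meets it orthogonally. This tree
has at most $4c$ edges, which are geodesic, have length between $\e$ and $C$, and
form angles at least $\pi/2$. Disjoint edges are at distance at least $\e^2/C$.
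The $\e^2/C$-neighborhood of the tree is flat and meets $\partial\Theta$ only in
$\partial O$.
\end{enumerate}
\end{proposition}

Properties (a) and (b) will control the volume and the injectivity radius.
Properties (c) and (d) will serve to correct the topology.

\subsection{A thin hexagon}

The following surface replaces an ideal triangle of curvature $-\e^{-2}$.

\begin{lemma}\label{lem:hexagon}
There is a smooth Riemannian right-angled hexagon $\Delta$ with geodesic sides
such that:
\begin{enumerate}
\item its sides are alternately long and short; every long side has a collar
isometric to $[-1,1]\times[0,\e^2/4]$, and every short side has length $\e^2$ and a
flat product collar of width $1/4$;
\item $-C\e^{-2}\leq K\leq0$, $\diam\Delta\leq C$, and the area is at most $C\e^2$;
\item the midpoints of the long sides are joined by a geodesic tripod, orthogonal
to these sides, with angles $2\pi/3$ and legs of length $10\e/\sqrt3$, whose
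$\e$-neighborhood is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\beta\geq0$ supported in $(1/4,3/4)$, symmetric about $1/2$
and of integral $\pi/3$. Let $\rho$ be a cutoff function with values in $[0,1]$,
supported in $(0,1/2)$ and equal to $1$ on $[\e,1/4]$. Set
$$
\psi(u)=\alpha\,\e^{-1}e^{-u/\e}\rho(u),\qquad
f(u)=\int_u^\infty(v-u)\,\psi(v)\,dv,
$$
where $\alpha\in[1,3]$ is chosen so that $\int\psi=1$. Then $f''=\psi$, $f'=-1$
near $0$, $f=0$ on $[1/2,\infty)$, and $0\leq f\leq3\e e^{-u/\e}$. Integrating over
$[u+\e,u+2\e]$ gives $f(u)\geq\e e^{-u/\e}/5$ for $0\leq u\leq1/8$, while
$\psi\leq1$ for $u\geq1/8$. Hence the curvature of the metric
\begin{equation}\label{eq:horn}
du^2+\big(\e^2+\beta(y)f(u)\big)^2dy^2,\qquad u\geq0,\quad y\in[0,1],
\end{equation}
which equals $-\beta\psi/(\e^2+\beta f)$, lies in $[-C\e^{-2},0]$.

This metric is flat near $u=0$. The curve $u=0$ develops onto a symmetric convex
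plane arc of length at most $4\e$ and total curvature $\pi/3$. Its normals at the
two ends converge in the direction of increasing $u$, at an angle $\pi/3$. So this
arc cuts off a corner of a flat equilateral triangle, meeting both sides
orthogonally at the same distance, at most $4\e$, from the vertex.

Cut off in this way the three corners of a triangle of side $20\e$, and let
$2\sigma$ be the length of what remains of a side. Replace each corner by the part
$0\leq u\leq1-\sigma$ of (\ref{eq:horn}). The resulting hexagon is smooth and
satisfies (1). Its area is at most $C\e^2$ since $\int_0^\infty f\leq3\e^2$. The
tripod of the triangle is at distance $10\e$ from the vertices, and the three arcs
stay within $8\e$ of them. This gives (3).
\end{proof}

\subsection{Decomposition into blocks}

\begin{definition}
A surgery sequence consists of closed connected $(n-1)$-manifolds $P_0,\ldots,P_c$,
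called levels, and for each $j=1,\ldots,c$ of a compact domain
$A_j\subset P_{j-1}$ with non-empty smooth boundary $\Sigma_j$, together with an
identification of an open neighborhood $\Omega_j$ of $A_j$ with an open subset
of $P_j$.
\end{definition}

Choose a two-sided collar $\Sigma_j\times[-1,1]$ in $\Omega_j$. After removing its
interior, let $A_j^0$, $A_j^-$ and $A_j^+$ be what remains of $A_j$, of
$P_{j-1}\setminus A_j$ and of $P_j\setminus A_j$. These three manifolds have
boundary $\Sigma_j$. The $j$-th {\it block} is
\begin{equation}\label{eq:block}
T_j=(\Sigma_j\times\Delta)\ \cup\
\big((A_j^0\sqcup A_j^-\sqcup A_j^+)\times[0,\e^2]\big),
\end{equation}
one slab being attached along each short side of $\Delta$. Its boundary has three
parts, one for each long side, and two of them are $P_{j-1}$ and $P_j$. Gluing
$T_j$ to $T_{j+1}$ along $P_j$ for all $j$, we get the {\it stack} of the
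sequence. A smooth one-parameter family of surgery sequences gives a proper
submersion whose fibers are the stacks, so these are all diffeomorphic.

Let $D$ be the set of $(x,z)\in\R\times\R^{n-2}$ with $|x|\leq10$ and $|z|\leq10$.

\begin{lemma}\label{lem:stack}
There is a surgery sequence whose stack is diffeomorphic to the complement of
$c+2$ balls in $M$, and an embedding of $D$ into all the $\Omega_j$, compatible
with the identifications, such that $A_j\cap D=\{x\leq0\}$ for all $j$.
\end{lemma}

\begin{proof}
Take a Morse function on $M$ with one minimum, one maximum and $c\geq1$ other
critical points, whose values are distinct and ordered by index. Let
$P_0,\ldots,P_c$ be regular levels separating the critical points. The first and
the last one bound balls. A handle of index at most $n-2$ does not disconnect a
level. Applying this from below and from above, we see that all levels are
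connected.

A gradient-like flow identifies the complement of the $j$-th attaching sphere in
$P_{j-1}$ with the complement of the belt sphere in $P_j$. Call this set
$\Omega_j$. It is connected, because one of the two spheres has codimension at
least $2$. Let $A_j$ be the complement of an open tubular neighborhood of the
attaching sphere. If $p$ is the index, the part of $M$ between $P_{j-1}$ and $P_j$
is the union of a product over $A_j$ and of the model
$$
\{(u,v)\in\R^p\times\R^{n-p}\mid -1\leq|v|^2-|u|^2\leq1,\ |u||v|\leq1\}.
$$
Remove the open ball of radius $1/2$ from the model. The quotient of the rest by
$\mathrm O(p)\times\mathrm O(n-p)$ is a hexagon, and the principal orbits are
copies of $\Sigma_j=S^{p-1}\times S^{n-p-1}$. The preimages of the two sides lying
on the axes have tubular neighborhoods $S^{p-1}\times D^{n-p}\times[0,1]$ and
$D^p\times S^{n-p-1}\times[0,1]$. This is the decomposition (\ref{eq:block}), and
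the first assertion follows.

Now embed $D$ in $P_0$ near a flow line going from the minimum to the maximum, and
transport it by the flow. Near a point of $\Sigma_j$ there is another embedding of
$D$ in $\Omega_j$, in which $A_j$ is given by $x\leq0$. After reflecting one of the
coordinates of $z$ if necessary, the disk theorem gives a compactly supported
isotopy of $\Omega_j$ carrying the second embedding to the first one. We move $A_j$
by this isotopy.
\end{proof}

\subsection{Construction of the thin metric}

We now prove Proposition \ref{prop:thin}, starting from the sequence of Lemma
\ref{lem:stack}. We first need metrics on the levels which are products near all
the $\Sigma_j$ at once.

Call a family of functions or metrics on the levels {\it compatible} if its
members on $P_{j-1}$ and $P_j$ agree near $A_j\cup D$ for every $j$. Such families
are obtained by extending from one level to the next with a partition of unity.
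Choose a compatible metric which is Euclidean on $D$. Choose compatible functions
$s_1,\ldots,s_c$, equal to $x$ on $D$, such that on both $P_{j-1}$ and $P_j$ we
have $A_j=\{s_j\leq0\}$ with $0$ a regular value.

We need one more function. Fix opposite points $z_0,z_1\in\R^{n-2}$ of norm $5$,
and a smooth even convex function $\kappa$ which vanishes exactly on $[-1,1]$ and
satisfies $\kappa(2)=1$. Let $s_0$ be equal to
$$
1-\kappa(x)-\kappa(|z-z_a|)
$$
near the convex body where this expression is non-negative, for $a=0,1$. We take
$s_0$ negative elsewhere and constant outside a compact subset of the interior of
$D$, so that it defines a compatible family.

By Sard's theorem we may replace $s_j$ by $s_j-a_j$ for $j\geq1$, with small
constants $a_j$, so that on each level the functions $s_i$ which vanish at a given
point have independent differentials there. In particular the $a_j$ are distinct.
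This moves each $A_j$ by a small isotopy.

Let $\chi$ be a smooth odd function which vanishes on $[-1,1]$, has positive
derivative elsewhere, and is the identity near infinity. For $\tau\in[0,1]$ set
$\chi_\tau(t)=(1-\tau)\chi(t)+\tau t$ and
$$
P_j^\tau=\{(p,t_0,\ldots,t_c)\in P_j\times\R^{c+1}\mid
s_i(p)=\chi_\tau(t_i)\ \text{for all } i\}.
$$
These equations are independent, since $\chi_\tau'(t_i)=0$ forces $s_i(p)=0$.
Together with the domains $\{t_j\leq0\}$, we obtain a smooth family of surgery
sequences, which is the previous one for $\tau=1$. From now on we use the sequence
at $\tau=0$, with the metrics induced from $P_j\times\R^{c+1}$, and we drop the
superscript. These metrics do not depend on $\e$, and:
\begin{itemize}
\item the levels $P_{j-1}$ and $P_j$ coincide near $\{t_j\leq1\}$, together with
their metrics and their functions $t_i$;
\item in each level, the set $\{|t_i|\leq1\}$ is the Riemannian product
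$\{t_i=0\}\times[-1,1]$, and the other $t_l$ do not depend on the last factor.
\end{itemize}

We take $\{|t_j|\leq1\}$ as the collar of $\Sigma_j$ and give each piece of
(\ref{eq:block}) the product metric. By Lemma \ref{lem:hexagon}(1), this is a
smooth metric on $T_j$, which is a product near the boundary and induces the given
metrics on $P_{j-1}$ and $P_j$. So the stack $O$ has a smooth metric, and (a)
follows from Lemma \ref{lem:hexagon}(2).

\smallskip
{\it Proof of} (b). The blocks have totally geodesic boundaries and are arranged
in a row. A geodesic violating (b) would thus be a closed geodesic of some block,
or would contain an arc in some block which leaves a boundary component
transversally and returns to it. If $r<1/4$, this curve lies either in
$\Sigma_j\times\Delta$, or in the product of an open subset of a level with
$[0,\e^2]$.

In the first case we project to $\Delta$. This disk is non-positively curved with
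convex boundary, so two points are joined by a unique geodesic. A closed geodesic
therefore projects to a point, and an arc with both ends on the same long side
projects into this side, contradicting transversality. In the second case the
last coordinate is affine along the geodesic, and the two faces of the slab lie on
different boundary components. In both cases we are left with closed geodesics of
the levels, and it suffices to take $r$ smaller than their least length.

\smallskip
{\it Proof of} (c) {\it and} (d). If we disregard $t_0$, the part of each level
lying over $D$ is the product of the ball $|z|\leq10$ with the arc
$$
\{(x,t_1,\ldots,t_c)\mid |x|\leq10,\ x-a_i=\chi(t_i)\ \text{for all } i\}.
$$
The stack construction applied to these arcs gives a disk $\Theta'$ on which $x$
is a smooth function. It is the union of the polygon $\Theta=\{|x|\leq1\}$ and of
$c+2$ strips, and it meets each boundary sphere in one arc. The part of $O$ lying
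over $D$ is
$$
\{(\theta,z,t_0)\in\Theta'\times\R^{n-2}\times\R\mid |z|\leq10,\
\chi(t_0)=s_0(x(\theta),z)\},
$$
with the induced metric. The set $\{|t_0|\leq1\}$ is a Riemannian product. Each of
the two components of $\{t_0\geq0\}$ is obtained by attaching a collar to the
frontier of the domain $\kappa(x)+\kappa(|z-z_a|)\leq1$ of
$\Theta'\times\R^{n-2}$. This domain is a product of a polygon and a ball with
its frontier rounded, and it meets each boundary sphere in a disk. Adding a
half-ball along each of these disks gives the balls $U_a$ of (c).

Over $|x|\leq1$, $|z-z_0|\leq1$ the function $t_0$ is a constant greater than $1$,
so that there $O$ is the product $\Theta\times D^{n-2}$. The tree consists of the
tripods of the $c$ hexagons and, for $0<j<c$, of the segment of the level $P_j$
joining the foot of the $j$-th tripod to that of the next one. These segments have
length at least $2$ and have flat collars of width $\e^2/4$ on both sides. This
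proves (d) and the proposition.

\section{Upper bound for the embolic volume of connected sums}\label{sec:upper}

In this section we prove Theorem \ref{th:upper}. By Klingenberg's lemma, a closed
manifold with $K\leq C$ and without closed geodesics shorter than $1/C$ has
injectivity radius bounded below in terms of $C$. After rescaling, it is thus
enough to construct such metrics on $M_k$, of volume at most $Ck/(\ln k)^2$, for
all large $k$.

\subsection{Gluing along a Cayley graph}

Let $Q$ be a group generated by involutions $\sigma_1,\ldots,\sigma_{c+2}$, one
for each boundary sphere of $O$. Following the reflection construction of
\cite{Dav83}, denote by $Q\cdot O$ the manifold obtained from $Q\times O$ by
identifying $(w,p)$ with $(w\sigma_i,p)$ whenever $p$ lies on the $i$-th sphere.
It is a complete smooth Riemannian manifold. The copies of $O$ correspond to the
vertices of the Cayley graph of $Q$, and the gluing spheres to its edges.

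\begin{lemma}\label{lem:quotient}
There is such a group $Q$, of order $q\leq e^{C/\e}$ and with a bipartite Cayley
graph, for which $Q\cdot O$ has no closed geodesic of length at most $r$.
\end{lemma}

\begin{proof}
Let $W$ be the free product of $c+2$ groups of order $2$. Its Cayley graph is a
tree. So a closed geodesic of $W\cdot O$ either stays in one copy of $O$, or
enters and leaves some copy transversally through the same sphere. By (b) its
length exceeds $r$.

Let $E$ be the set of $w\in W$ such that the copies of $O$ indexed by $1$ and $w$
are at distance at most $1$. By (a), all these copies lie in a ball of radius $C$,
whose volume is at most $e^{C/\e}$ by Bishop's inequality. Each copy has volume at
least $\e^2/C$, so $|E|\leq e^{C/\e}$. Since $E$ contains the prefixes of its
elements, these have word length at most $|E|$.

We now choose a congruence quotient by counting primes, as in \cite{BR10}. The
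Tits representation embeds $W$ in $\mathrm{GL}_{c+2}(\Z)$, the generators having
determinant $-1$. Pick a non-zero entry of $w-I$ for each $w\in E\setminus\{1\}$.
The product of these integers is at most $e^{C|E|^2}$ in absolute value. By
Chebyshev's estimate, some odd prime $p\leq C|E|^2$ does not divide it. Let $Q$ be
the image of $W$ modulo $p$. Then $q\leq p^{(c+2)^2}\leq e^{C/\e}$, and the
determinant shows that the Cayley graph is bipartite.

The kernel of $W\to Q$ is normal and meets $E$ only in the identity. Hence it acts
freely on $W\cdot O$, and every loop of length at most $1$ in $Q\cdot O$ lifts to
a loop. The lemma follows.
\end{proof}

Fix $m\geq1$ and take $m$ copies of $M$. Remove the interior of $U_1$ from the
first and second copies and glue them by the identity of $\partial U_1$. Join the
second and third copies in the same way using $U_0$, and continue alternately.
The result is $M_m$. By (c), the $m$ copies of each of the $c+2$ removed balls
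assemble into a boundary connected sum of balls, that is into a single ball. So
the copies of $O$ assemble into the complement $O_m$ of only $c+2$ balls in $M_m$.
Set
$$
X=Q\cdot O_m.
$$
Thanks to the collars of (c), the metric of $X$ is smooth, and every curve of
length less than $1$ lies in an open set isometric to an open subset of
$Q\cdot O$. Thus $X$ has $K\leq C$, has no closed geodesic of length at most $r$,
and
\begin{equation}\label{eq:volX}
\vol X\leq C\,mq\,\e^2.
\end{equation}

Choose a spanning tree of the Cayley graph, and let $S_1,\ldots,S_b\subset X$ be
the gluing spheres of the remaining edges. Note that $b\leq Cq$ does not depend on
$m$. If we cut $X$ along these spheres and put back the corresponding balls, we
get a connected sum of $q$ copies of $M_m$. Adjacent copies have opposite
orientations, and the two classes of a regular bipartite graph have the same size.
So $q$ is even and this manifold is $M_{mq}$.

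\subsection{Removal of the handles}

Putting back these balls would cost a volume proportional to $mq$. We use instead
the following standard fact. If an embedded loop $\gamma$ with trivial normal
bundle meets a two-sided sphere $S$ transversally in one point, then a regular
neighborhood of $S\cup\gamma$ is a punctured $S^1\times S^{n-1}$. Surgery along
$\gamma$, with any framing, replaces this summand by $S^n$. So it has the same
effect as cutting along $S$ and capping with balls.

Let $Z\subset X$ be the union of the $q$ copies of $O\cap U_0$, where $U_0$ is
taken in the first summand of $M_m$. By (d), $Z$ contains a Riemannian product
$F\times D^{n-2}$, where $F$ is made of $q$ copies of $\Theta$. The surface $F$ is
orientable because the Cayley graph is bipartite. The trees of (d) form a graph in
$F$. The fundamental cycle of the edge corresponding to $S_i$ gives a simple closed
polygon in this graph, of length at most $Cq$. It crosses $S_i$ once and misses
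the other $S_l$.

Round the corners of these polygons in a fixed way at the scale $\e^2/C$. Place
them in slices $F\times\{z\}$ with $|z|\leq1/2$, at mutual distances at least
$1/(Cq)$. We obtain disjoint loops $\gamma_1,\ldots,\gamma_b$, and surgery along
all of them turns $X$ into $M_{mq}$. We also mark a point of the graph in each of
$q$ further such slices.

\begin{lemma}\label{lem:surgery}
For $0\leq d<q$, the manifold $M_{mq+d}$ has a metric with $K\leq C$, without
closed geodesics shorter than $1/C$, and of volume at most $\vol X+e^{C/\e}$.
\end{lemma}

\begin{proof}
Let $\Lambda=C_0\,q\,\e^{-2}$ with $C_0$ a large constant, and multiply all
lengths in $Z$ by $\Lambda$. The hypersurface $(\partial Z,h)$ has a product
collar in $X$. We reconnect $Z$ with its complement by inserting the warped
product
$$
\big([0,2+\ln\Lambda]\times\partial Z,\ dt^2+\lambda(t)^2h\big).
$$
Here $\lambda$ is non-decreasing, equals $1$ and $\Lambda$ near the two ends, and
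the first two derivatives of $\ln\lambda$ are bounded by $C$. The sectional
curvatures of this piece are convex combinations of $-\lambda''/\lambda$ and
$(K_h-\lambda'^2)/\lambda^2$, so they are at most $C$. The function $t$ is convex
along its geodesics, and this remains true when the product collars on both sides
are included. A closed geodesic of this region therefore lies in a slice, and it
is longer than $r$ since $\partial Z$ is totally geodesic in $X$. So the new
metric still has $K\leq C$ and no closed geodesic of length at most $r$.

If $C_0$ is large enough, the loops $\gamma_i$ and the marked points now have
disjoint embedded flat tubular neighborhoods of radius $10$. Around $\gamma_i$ the
metric reads
$$
(1-\kappa_i(s)y_1)^2ds^2+|dy|^2,\qquad s\in\R/\ell_i\Z,\quad y\in\R^{n-1},
$$
where $1\leq\ell_i\leq C\Lambda q$, and the geodesic curvature $\kappa_i$ and its
first two derivatives are bounded by $1/100$. With a fixed cutoff we remove the
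term $\kappa_i(s)y_1$ for $|y|\leq3$, without changing anything for $|y|\geq5$.
Next we replace the ball $|y|\leq2$ by a fixed rotationally symmetric annulus,
Euclidean near its outer boundary and a cylinder over the unit sphere $S^{n-2}$
near its inner boundary. Finally we attach the product of $S^{n-2}$ with a disk,
obtained by dilating by $\ell_i$ a fixed disk with a cylindrical boundary of length
$1$. This performs the surgery along $\gamma_i$.

At $d$ of the marked points we insert a fixed punctured copy of $M$ or
$\overline M$, Euclidean near its boundary. We obtain $M_{mq+d}$. All the modified
neighborhoods are covered by charts of uniform size in which the metric and its
inverse are bounded by $C$ in the $C^2$ norm. So they have $|K|\leq C$ and contain
no closed geodesic shorter than $1/C$. The total volume added is at most
$$
C\Lambda^nq+Cq(\Lambda q)^2+Cq\leq e^{C/\e}.\qedhere
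$$
\end{proof}

We can now conclude. Let $C_1$ be such that both $q$ and the volume added in Lemma
\ref{lem:surgery} are at most $e^{C_1/\e}$. Given a large integer $k$, set
$\e=2C_1/\ln k$, so that $e^{C_1/\e}=\sqrt k$. Write $k=mq+d$ with $m\geq1$ and
$0\leq d<q$. By (\ref{eq:volX}), the metric of Lemma \ref{lem:surgery} on $M_k$
has volume at most
$$
Ck\e^2+\sqrt k\leq C\frac{k}{(\ln k)^2}.
$$
This proves Theorem \ref{th:upper}.

\begin{remark}\label{rem:orientation}
The alternation of orientations is inherent to this construction. The manifold $X$
is locally a Riemannian product with a factor of dimension $1$ or $2$, so its
Pontryagin forms of top degree vanish identically. The method therefore says
nothing about $\#_k\mathbb CP^2$.
\end{remark}

\section{Embolic volume and free products}\label{sec:lower}

In this section we prove Theorem \ref{th:lower}. Fix a metric on $N$ with
injectivity radius $1$, and let $V$ be its volume. We write $\H^m$ for the
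$m$-dimensional Hausdorff measure, and $C_n$ for constants depending only on $n$.
We will cut $N$ into small cells whose triple intersections have a small total
measure, and then show that each free factor requires a definite share of it.

\subsection{Technical lemmas}

The first lemma is a Riemannian version of the partitions by exponential shifts of
\cite{MPX13}.

\begin{lemma}\label{lem:partition}
There is a finite cover of $N$ by closed sets $R_p$ of diameter less than $1/10$
such that
$$
\sum\H^{n-2}(R_p\cap R_{p'}\cap R_{p''})\leq C_nV(\ln(2+V))^2,
$$
the sum being taken over all sets of three distinct indices.
\end{lemma}

\begin{proof}
Let $\eta=1/100$, and let $p$ run over a maximal $\eta$-separated set. By Croke's
lower bound for the volume of balls \cite{Cro80}, this set has $\nu\leq C_nV$
elements. Let $\delta_p$ be independent exponential random variables of rate
$\mu=\ln(4\nu)/\eta$, and set
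$$
f_p(x)=\delta_p-d(x,p),\qquad R_p=\{x\mid f_p(x)=\max_of_o(x)\}.
$$
With probability at least $3/4$ all the $\delta_p$ are less than $\eta$, and then
$R_p\subset B(p,2\eta)$.

Fix three indices $p,p',p''$. On their triple intersection, the Lipschitz map
$$
x\mapsto\big(d(x,p')-d(x,p),\ d(x,p'')-d(x,p)\big)
$$
takes the value $(\delta_{p'}-\delta_p,\delta_{p''}-\delta_p)$. Its Jacobian is at
most $4$. We integrate over $\delta_{p'}$ and $\delta_{p''}$ with the coarea
formula, and use that the density of the exponential law at $t$ is at most
$\mu\,\mathbb P(\delta_p>t)$. This gives
$$
\mathbb E\,\H^{n-2}(R_p\cap R_{p'}\cap R_{p''})\leq
4\mu^2\int_N\mathbb P(\mathcal E_x)\,dx,
$$
where $\mathcal E_x$ is the event that $f_{p'}(x)$ and $f_{p''}(x)$ exceed $f_p(x)$
and no other $f_o(x)$ does. For fixed $x$, the events attached to different triples
are almost surely disjoint. So the expectation of the sum is at most $4\mu^2V$.
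With probability at least $1/2$ the sum is at most $8\mu^2V$, which proves the
lemma.
\end{proof}

\begin{lemma}\label{lem:small}
There exists $\eta_n>0$ such that, if a compact set $Y\subset N$ satisfies
$\H^{n-2}(Y)<\eta_n$, then $H_2(N\setminus Y;L)\to H_2(N;L)$ is surjective for
every local system $L$.
\end{lemma}

\begin{proof}
By \cite{LLNR22}, the Urysohn $(m-1)$-width of a compact metric space is at most a
constant depending only on $m$ times the $m$-th root of its $m$-dimensional
Hausdorff content. We apply this with $m=n-2$. We get a finite cover of $Y$ by open
subsets of $N$, of multiplicity at most $n-2$ and of diameter at most
$C_n\eta_n^{1/(n-2)}$. Let $Y'$ be a compact smooth neighborhood of $Y$ inside
their union.

A partition of unity maps $Y'$ to the nerve, which has dimension at most $n-3$. If
$\eta_n$ is small, we can map the nerve back to $N$ by iterated geodesic coning,
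and the composition moves points by less than $1$. It is then homotopic to the
inclusion. So the restriction from $H^{n-2}(N)$ to $H^{n-2}(Y')$ is zero with any
local coefficients. By Poincar\'e--Lefschetz duality, the map
$H_2(N;L)\to H_2(Y',\partial Y';L)$ is zero. The lemma follows by excision and the
exact sequence of the pair.
\end{proof}

\begin{lemma}\label{lem:group}
Let $G$ be a finitely presentable group which is not exceptional. There is a
$G$-module $L$ such that $H_2(G;L)$ is not generated by the images of the groups
$H_2(J;L)$, where $J$ runs over the subgroups of order at most $2$.
\end{lemma}

\begin{proof}
Suppose the contrary. Then $2H_2(G;L)=0$ for all $L$, and $H_2(G;\Z)=0$. In
particular $H_2$ vanishes on all $\Q G$-modules, so the augmentation ideal of
$\Q G$ is flat. Being finitely presented, it is projective. By Dunwoody's theorem
\cite{Dun79}, a finitely generated group of rational cohomological dimension at
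most $1$ is the fundamental group of a finite graph of finite groups.

By dimension shifting, a finite subgroup $J$ has a module $L_0$ for which
$H_2(J;L_0)$ is cyclic of order $|J|$. Shapiro's lemma then gives $|J|\leq2$. It
follows that $G$ is the free product of a free group and of groups
$\Z/2\times F_a$ with $F_a$ free. Since
$H_2(\Z/2\times F_a;\Z)=H_1(F_a;\Z/2)$, all the $F_a$ are trivial. So $G$ is
exceptional, a contradiction.
\end{proof}

\subsection{Each free factor requires its own triple intersections}

Write $G=\pi_1(N)=G_1\ast\cdots\ast G_k$, and let $\pi_i:G\to G_i$ be the
retractions. The groups $G_i$ are finitely presentable. Let $T$ be the Bass--Serre
tree whose vertices are the elements $g\in G$ and the cosets $gG_i$, each $g$ being
joined to $gG_1,\ldots,gG_k$. We will use medians in $T$, as is done for the
additivity of the simplicial volume \cite{Gro82}.

Take the cover of Lemma \ref{lem:partition}. Each $R_p$ lies in a contractible
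ball, so it has disjoint lifts to the universal cover $\widetilde N$. Let
$\mathcal N$ be the nerve of the cover of $\widetilde N$ by these lifts. The group
$G$ acts freely on the set of its simplices, and the orbits of triangles correspond
to the non-empty triple intersections in $N$. Choose an equivariant labelling of
the vertices of $\mathcal N$ by elements of $G$. We say that a triangle has {\it
type} $i$ if the median in $T$ of its three labels is a coset of $G_i$. Let
$Y_i\subset N$ be the union of the triple intersections of type $i$. A triangle has
at most one type, so
\begin{equation}\label{eq:sum}
\sum_{i=1}^k\H^{n-2}(Y_i)\leq C_nV(\ln(2+V))^2.
\end{equation}

\begin{lemma}\label{lem:share}
For every $i$ we have $\H^{n-2}(Y_i)\geq\eta_n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the complete graph on the set $G_i$. Let $T'$ be obtained from $T$
by replacing the star of each vertex $gG_i$ by the complete graph on its neighbors.
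The map $\pi_i$ extends to a $\pi_i$-equivariant map $T'\to\Gamma$, which collapses
the stars of the other cosets.

Let $\mathcal N'\subset\mathcal N$ be the subcomplex of simplices containing no
triangle of type $i$. The labels of a simplex of $\mathcal N'$ span a subtree of
$T$ in which every coset of $G_i$ has valence $2$. It thus determines a subtree of
$T'$. This assignment is equivariant and respects inclusions, and its values are
contractible. By induction on the skeleta we get an equivariant map
$\mathcal N'\to T'$.

Let $B$ be a compact subpolyhedron of $N\setminus Y_i$. The sets $R_p\cap B$ can be
enlarged to open subsets of $B$ without creating new intersections. A partition of
unity then maps the preimage of $B$ in $\widetilde N$ equivariantly to
$\mathcal N'$, and hence to $\Gamma$. So the map $B\to K(G_i,1)$ defined by $\pi_i$
factors through the Borel construction $EG_i\times_{G_i}\Gamma$.

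After subdividing $\Gamma$ at the midpoints of its edges, $G_i$ acts on it with
trivial edge stabilizers and with vertex stabilizers of order at most $2$. By the
Mayer--Vietoris sequence, the second homology of the Borel construction comes from
these stabilizers. Therefore, for the $G_i$-module $L$ of Lemma \ref{lem:group},
the composition
$$
H_2(N\setminus Y_i;L)\longrightarrow H_2(N;L)\longrightarrow H_2(G;L)
\longrightarrow H_2(G_i;L)
$$
is not surjective. The second map is surjective because $N\to K(G,1)$ is
$2$-connected, and the third one because $\pi_i$ is a retraction. So the first map
is not surjective, and we conclude by Lemma \ref{lem:small}.
\end{proof}

Lemma \ref{lem:share} and (\ref{eq:sum}) give $k\leq C_nV(\ln(2+V))^2$. If
$V\leq k$, this yields $V\geq c_nk/(\ln(1+k))^2$, and if $V>k$ this inequality is
clear for small $c_n$. Theorem \ref{th:lower} is proven. The corollary follows,
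since $\pi_1(M_k)$ is the free product of $k$ copies of $\pi_1(M)$.

\smallskip
The cases left aside by our two theorems lead to the following question.

\begin{question}\label{q:open}
What is the order of growth of $\Emb(M_k)$ for $M=S^1\times S^{n-1}$, for
$M=\R P^n$, and for simply connected $M$? Does $\Emb(\#_k\mathbb CP^2)$ grow
linearly?
\end{question}

\end{document}
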